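\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\jy}{\langle y\rangle}

\title[Minimal mass blow up for the critical gKdV]{Minimal mass blow up for the critical gKdV equation: \\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel, Merle and Rapha\"el proved that the equation $u_t+(u_{xx}+u^5)_x=0$ has, up to symmetries, exactly one $H^1$ blow up solution with the mass of the ground state, and they described its singularity. We give a short and self-contained proof of this theorem. A first order operator conjugates the linearized flow to a flow for which slowly increasing weights give monotone quantities. The resulting linear estimate yields existence by a bootstrap, and uniqueness by an invariant cone argument which needs no information on the blow up speed.
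\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper is concerned with real valued solutions of the mass critical generalized Korteweg--de Vries equation
\begin{equation}\label{kdv}
{\rm (gKdV)}\qquad u_t+(u_{xx}+u^5)_x=0,\qquad x\in\RR .
\end{equation}
By a solution we mean one given by the $H^1$ Cauchy theory of Kenig, Ponce and Vega \cite{KPV}. It is continuous in time with values in $H^1$, it is a limit of smooth solutions on compact time intervals, and $\|u_x(t)\|_{L^2}\to+\infty$ at any finite end of its lifespan. The mass and the energy
\[
M(u)=\int u^2,\qquad E(u)=\frac12\int u_x^2-\frac16\int u^6
\]
are conserved. The symmetries of \eqref{kdv} are generated by the translations in $t$ and $x$, the scaling $\la_0^{1/2}u(\la_0^3t,\la_0x)$, the change of sign and the reflection $u(-t,-x)$. The ground state
\[
Q(x)=\Big(\frac{3}{\cosh^2(2x)}\Big)^{\frac14},\qquad Q''+Q^5=Q,\qquad E(Q)=0,
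\]
generates the solitary wave $Q(x-t)$. By Weinstein's inequality \cite{W83}, blow up requires $M(u)\geq M(Q)$.

\subsection{Minimal mass dynamics}
For the mass critical Schr\"odinger equation, Merle \cite{Me93} classified blow up at the threshold mass by means of the pseudo conformal symmetry. Rapha\"el and Szeftel \cite{RS} later found a dynamical approach which does without this symmetry. For \eqref{kdv}, Martel and Merle \cite{MMduke} excluded forward blow up at the mass $M(Q)$ for data which decay on the right. Martel, Merle and Rapha\"el \cite{MMR2} then showed that in $H^1$ a minimal blow up solution $S$ exists and is unique.

The proof in \cite{MMR2} rests on \cite{MMduke} and on the energy-virial functionals of \cite{MMR1}, hence on the spectral analysis of the virial form in \cite{MMjmpa}. For an arbitrary minimal solution, it first derives refined expansions of the parameters and weighted $H^3$ bounds, and then compares two such solutions. Combet and Martel \cite{CM} gave another construction of $S$, with profiles of arbitrary order, and found that $S(t)$ has a tail of size $|x|^{-3/2}$ on the left. Recently, Zhang, Liu and Li \cite{ZLL} classified all $L^2$ solutions of mass $M(Q)$, using the theorem of \cite{MMR2} as an input. See also \cite{Scat} on the dynamics at this mass.

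\subsection{Statement of the result}
Our purpose is to give a simpler proof of Theorem 1.3 of \cite{MMR2}.

\begin{theorem}[The minimal mass blow up solution]\label{th:1}
\quad\\
{\rm (i) Existence.} There are a solution $S\in\cC((0,+\infty),H^1)$ of \eqref{kdv} with $M(S)=M(Q)$ and a universal constant $\bar c$ such that, as $t\downarrow0$,
\begin{equation}\label{asymp}
\Big\|S(t)-\frac1{t^{1/2}}Q\Big(\frac{\cdot+\frac1t+\bar ct}{t}\Big)\Big\|_{L^2}\lesssim t,
\qquad \|S(t)\|_{H^1}\sim\frac{\|Q'\|_{L^2}}{t}.
\end{equation}
Moreover, $e^{ax}S\in\cC^\infty((0,+\infty),H^m)$ for all $a>0$ and $m\geq0$. In particular $S$ is smooth, and $|S(1,x)|\leq C_ae^{-ax}$ for every $a>0$.\\
{\rm (ii) Uniqueness.} Every $H^1$ solution of mass $M(Q)$ which blows up in finite time is the image of $S$ by a symmetry of the equation.
\end{theorem}

The decay is written $S(1,x)\leq e^{-Cx}$, $x\geq1$, in the statement of \cite{MMR2}. We read it as it is proved in Section 4.2 there, that is, with a multiplicative constant. As in \cite{MMR2}, the proof of (ii) also excludes $\|u_x(t)\|_{L^2}\to+\infty$ in infinite time. We do not revisit the application of the theorem to the (Exit) regime made in \cite{MMR2}.

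Besides the Cauchy theory, we take from the literature only two classical stationary facts about $Q$, stated in section \ref{s:classical}.

\medskip
\noindent{\bf Notation}: We write $(f,g)=\int fg$, $\jy=(1+y^2)^{1/2}$ and
\[
\Lambda f=\tfrac12f+yf',\qquad Lf=-f''+f-5Q^4f,\qquad \tau=\tanh(2y)=-Q'/Q .
\]
Then $e^{-|y|}\leq Q\leq2e^{-|y|}$ and
\[
\tau'=2(1-\tau^2),\quad Q^4=3(1-\tau^2),\quad Q''=(3\tau^2-2)Q,\quad LQ'=0,\quad L\Lambda Q=-2Q .
\]
The operator $\Lambda$ is skew symmetric, and $Q$, $Q'$, $\Lambda Q$ are mutually orthogonal. We set $\Pi f=f-(f,Q)Q/M(Q)$. The class $\cY$ consists of the smooth functions whose derivatives of each order $j\geq0$ are $O(\jy^{r_j}e^{-|y|})$ for some $r_j$. The notation $X\approx Y$ means $X\lesssim Y\lesssim X$. For a weight $\omega>0$,
\[
\|f\|_\omega^2=\int f^2\omega,\qquad \|f\|_{1,\omega}^2=\int (f_y^2+f^2)\,\omega .
\]

\subsection{Strategy of the proof}
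We describe the three parts of the argument and the origin of the ideas.

\medskip
{\bf step 1} Conjugation. The operator $Aw=w'+3\tau w+4Q^{-1}\int_{-\infty}^yQw$ vanishes on the modulation directions $Q'$ and $\Lambda Q$. If $w_s=(Lw)_y$, then $z=Aw$ solves a local equation, for which
\begin{equation}\label{idea}
\frac{d}{ds}\int z^2\phi=-3\int z_y^2\phi'-\int z^2\big((1+Q^4)\phi'-\phi'''\big).
\end{equation}
The potential has the favourable sign, so no virial spectral property is needed. This gives Proposition \ref{pr:mono}, the one energy estimate on which both existence and uniqueness rest.

Up to normalization, $A$ is the linearization at $Q$ of the function whose square serves as energy density in \cite{ZLL}, and which comes from the mass coordinate of Benguria and Loss \cite{BL}. Transforming a linearized flow in order to gain a sign is a known principle: see \cite{Ma06,CGNT,RR}, and \cite{Kinks} for gKdV kinks. We are not aware of an earlier use of \eqref{idea}. Exponential weights go back to Kato \cite{Kato} and to Pego and Weinstein \cite{PW}. The device of letting the rate of the weight follow the scale of the soliton is taken from \cite{MMR2}.

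\medskip
{\bf step 2} Existence. We use the compactness scheme of \cite{Me90,RS}, as suggested in \cite{MMR2} and carried out in \cite{CM}, with the first two profiles of \cite{MMR1,CM}. The profiles are truncated only at the initial time. To see that $S$ is global, we show that $\int S(t)e^{\nu x}dx\approx\sqrt\nu$ as $\nu\downarrow0$, which a second blow up would contradict. This replaces the theorem of \cite{MMduke}.

\medskip
{\bf step 3} Uniqueness. Let $u$ be a minimal blow up solution. We need only the bounds given by the conservation laws, and a soft form of the decay on the right found in \cite{MMduke}. As in \cite{ZLL}, the slow mode is measured by the scalar product of the remainder with $Q$. We show that the whole difference between the remainders of $u$ and $S$ is controlled by the difference of their slow modes. This is the cone condition of the theory of inertial manifolds, see \cite{Rob}. It then suffices to start the comparison from two times at which the slow modes agree.

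\section{Decomposition and monotonicity close to the soliton}

\subsection{Classical facts}\label{s:classical}
We use the following two properties of $Q$, see \cite{W86} and \cite{W85} respectively.
\begin{itemize}
\item[(Q1)] If $v_n\in H^1$, $M(v_n)=M(Q)$, $\|v_n'\|_{L^2}=\|Q'\|_{L^2}$ and $E(v_n)\to0$, then $\pm v_n(\cdot+x_n)\to Q$ in $H^1$ for suitable signs and translations.
\item[(Q2)] If $h\in\cY$ and $(h,Q')=0$, then $h=Lf$ for some $f\in\cY$.
\end{itemize}
If $\chi$, $\chi_t$ and the space derivatives of $\chi$ are bounded and continuous, integration by parts gives Kato's identity
\begin{equation}\label{kato}
\frac d{dt}\int u^2\chi=\int\Big(-3u_x^2+\frac53u^6\Big)\chi_x+\int u^2(\chi_t+\chi_{xxx}).
\end{equation}
We apply it with the truncated exponential $\theta_R(r)=Re^r/(R+e^r)$, which satisfies $|\theta_R'''|\leq\theta_R'\leq\theta_R\leq\min(R,e^r)$. The next lemma is Kato's smoothing effect \cite{Kato}, which we prove for $H^1$ solutions.

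\begin{lemma}[Solutions decaying on the right]\label{le:kato}
Let $u$ be a solution on $[t_1,t_2)$ with $e^{a_0x}u(t_1)\in L^2$, and let $0<a\leq a_0$.\\
{\rm (i)} $e^{ax}u\in\cC^\infty((t_1,t_2),H^m)$ for all $m$. If $e^{a_0x}u(t_1)\in H^1$, then also $e^{ax}u\in\cC([t_1,t_2),H^1)$.\\
{\rm (ii)} If $\tilde u\in L^\infty((t_1,t_2),H^1)$ solves \eqref{kdv} in distributions, $e^{ax}\tilde u\in\cC([t_1,t_2),L^2)$ and $\tilde u(t_1)=u(t_1)$, then $\tilde u=u$.
\end{lemma}

\begin{proof}
Take $\chi=\theta_R(2ax)$ in \eqref{kato}, apply Gronwall's lemma and let $R\to\infty$. This shows that $v=e^{ax}u$ is bounded in $L^2$ on compact subsets of $[t_1,t_2)$. It solves
\[
v_t+(\pa_x-a)^3v=-(\pa_x-a)(u^4v).
\]
The symbol of $e^{-t(\pa_x-a)^3}$ at frequency $\zeta$ has modulus $e^{t(a^3-3a\zeta^2)}$. So this semigroup maps $H^r$ to $H^{r+\sigma}$ with norm $O(t^{-\sigma/2})$ for bounded $t>0$. Duhamel's formula with $\sigma=\frac74$ gives $v\in\cC((t_1,t_2),H^{3/4})$. Now $u^4v=(e^{ax/5}u)^5$, and $H^r$ is an algebra for $r\geq\frac34$. Hence each repetition of the argument gains $\frac34$ of a derivative, for all $a\in(0,a_0]$. Time derivatives are given by the equation. For weighted $H^1$ data, the first two rounds give continuity in $H^{3/4}$ and then in $H^1$ up to $t_1$.

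For (ii), Duhamel's formula shows that $d=\|e^{ax}(u-\tilde u)\|_{L^2}$ satisfies $d(t)\lesssim\int_{t_1}^t(t-t')^{-1/2}d(t')\,dt'$ on compact intervals. Thus $d=0$.
\end{proof}

\subsection{Conjugation of the linearized operator}
We call a weight $\omega>0$ \emph{tame} if $|\omega'|\leq\omega$. Then $\omega(y)\leq e^{|y-r|}\omega(r)$. The inequalities of Young, Cauchy--Schwarz and Sobolev give, for $Y_1,Y_2\in\cY$,
\begin{equation}\label{tame}
\begin{gathered}
\big\|(\jy e^{-|y|})*|f|\big\|_\omega\lesssim\|f\|_\omega,\qquad
|(f,Y_1)|\,\|Y_2\|_{1,\omega}\lesssim\|f\|_\omega,\\
\|\sqrt\omega f\|_{L^\infty}\lesssim\|f\|_{1,\omega}.
\end{gathered}
\end{equation}
Here and in the next lemma, the constants do not depend on the tame weight. Set
\[
Kw=\frac1Q\int_{-\infty}^yQw,\quad Aw=w'+3\tau w+4Kw,\quad Bz=-z'''+(1+Q^4)z'+2Q^3Q'z .
\]

\begin{lemma}[Conjugation]\label{le:conj}
Let $\omega$ be tame. Let $w$ be smooth, with $w^{(j)}=O(e^{|y|/2})$ for all $j\geq0$.\\
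{\rm (i) Algebra:} $AQ'=A\Lambda Q=0$ and $A(Lw)'=BAw$.\\
{\rm (ii) Boundedness:} if $(w,Q)=0$, then $\|Kw\|_{1,\omega}\lesssim\|w\|_\omega$.\\
{\rm (iii) Inversion:} if $w\perp Q,Q',\Lambda Q$, then
\[
\|Aw\|_\omega\approx\|w\|_{1,\omega},\qquad \|[A,\Lambda]w\|_\omega\lesssim\|w\|_{1,\omega}.
\]
{\rm (iv) Coercivity:} if $f\in H^1$ and $f\perp Q,Q',\Lambda Q$, then $(Lf,f)\gtrsim\|f\|_{H^1}^2$.
\end{lemma}

\begin{proof}
(i) Associate with $w$ the function $k=Q^{-2}\int_{-\infty}^yQw$. From $Q'=-\tau Q$ and $Q''=(3\tau^2-2)Q$ we obtain in turn
\begin{equation}\label{algebra}
\begin{gathered}
w=Qk'+2Q'k,\qquad Aw=Qk'',\\
Lw=-Qk'''-4Q'k''-4Qk',\qquad Q'Lw=-(QQ'k''+2Q^2k')'.
\end{gathered}
\end{equation}
The functions $Q'$ and $\Lambda Q$ correspond to $k=\frac12$ and $k=\frac y2$, so $A$ annihilates them. Next, $Q(Lw)'=(QLw+QQ'k''+2Q^2k')'$, and the bracket tends to $0$ at $-\infty$. Hence the function associated with $(Lw)'$ is $-k'''+3\tau k''-2k'$. With $z=Qk''$ and $D=Q\pa_yQ^{-1}=\pa_y+\tau$, it follows that
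\begin{align*}
A(Lw)'&=-D^3z+3D^2(\tau z)-2Dz=D(\tau z-z')'\\
&=-z'''+(2\tau'+\tau^2)z'+(\tau''+\tau\tau')z .
\end{align*}
This is $Bz$, because $2\tau'+\tau^2=1+Q^4$.

(ii) We also have $Kw=-Q^{-1}\int_y^{\infty}Qw$. Using this for $y>0$ and the definition for $y<0$, we get $|Kw|\leq2e^{-|y|}*|w|$. We conclude by \eqref{tame} and $(Kw)'=w+\tau Kw$.

(iii) The upper bound for $z=Aw$ follows from (ii). For the lower bound, let
\[
k_0(y)=\int_0^y(y-r)\frac{z(r)}{Q(r)}\,dr,\qquad w_0=Qk_0'+2Q'k_0 .
\]
For $r$ between $0$ and $y$ we have $Q(y)/Q(r)\leq2e^{-|y-r|}$. Thus $|w_0|+|w_0'|\lesssim|z|+(\jy e^{-|y|})*|z|$, and $\|w_0\|_{1,\omega}\lesssim\|z\|_\omega$. Since $k-k_0$ is affine, $w-w_0$ is a combination of $Q'$ and $\Lambda Q$. By orthogonality, its coefficients are fixed multiples of $(w_0,Q')$ and $(w_0,\Lambda Q)$. Hence \eqref{tame} gives $\|w\|_{1,\omega}\lesssim\|z\|_\omega$.

For the commutator, let $h=Kw$ and $g=h'+y\tau'h$. From $w=h'-\tau h$ we get $(Q\Lambda h)'=Q(\Lambda w+g)$. Therefore $(g,Q)=(w,\Lambda Q)=0$ and $\Lambda Kw=K\Lambda w+Kg$. This gives
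\[
[A,\Lambda]w=w'-3y\tau'w-4Kg,
\]
and it remains to apply (ii) to $g$ and to $w$.

(iv) Let $w\in\cC_c^\infty$ with $w\perp Q,Q',\Lambda Q$. Then $k\in\cC_c^\infty$, and by \eqref{algebra},
\[
(Lw,w)=\int k'QLw+2\int kQ'Lw=-\int(Q^2k'')'k'=\int(Aw)^2 .
\]
We conclude by (iii) with $\omega=1$, and by density.
\end{proof}

\subsection{Approximate profiles}
Let $\cZ_j$ be the space of smooth functions $f$ such that $f^{(j)}\in\cY$ and $f(+\infty)=0$. These spaces increase with $j$ and are stable under $\Lambda$ and $\pa_y$. Elements of $\cZ_2$ are $O(\jy)$ on the left, and decay like elements of $\cY$ on the right. The following computation is that of \cite{MMR1,CM}, adapted to our orthogonality conditions.

\begin{lemma}[Profiles]\label{le:prof}
There exist $P_1\in\cZ_1$ orthogonal to $Q',\Lambda Q$, $P_2\in\cZ_2$ orthogonal to $Q,Q',\Lambda Q$, and $d_1,d_2,d_3\in\RR$ such that
\begin{gather}
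(LP_1)'+\Lambda Q+d_1Q'=0,\label{P1}\\
(LP_2)'+\Lambda P_1-2P_1+d_1P_1'-(10Q^3P_1^2)'+d_2\Lambda Q+d_3Q'=0,\label{P2}\\
(10Q^3P_1^2,Q')=2(P_1,Q)<0.\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ and $F\in\cZ_{j-1}$ with $(F,Q)=0$. Set $H=\int_y^\infty F$. The function $H-LH=H''+5Q^4H$ belongs to $\cY$ and is orthogonal to $Q'$. By (Q2), there is $P\in H+\cY\subset\cZ_j$ with $LP=H$, so that $(LP)'+F=0$.

Take $F=\Lambda Q$, and add to $P$ multiples of $Q'$ and $\Lambda Q$ to obtain the orthogonality. This gives $P_1$, with $LP_1=H-d_1Q$ and $P_1(-\infty)=H(-\infty)=m_0$, where $m_0=-\frac12\int Q\neq0$. Hence
\[
-2(P_1,Q)=(LP_1,\Lambda Q)=-\int HH'=\tfrac12m_0^2 .
\]
Multiplying \eqref{P1} by $P_1$ gives $0=((LP_1)',P_1)=-\frac12m_0^2-(10Q^3P_1^2,Q')$, and \eqref{flux} follows. By \eqref{flux}, the function $F=\Lambda P_1-2P_1+d_1P_1'-(10Q^3P_1^2)'\in\cZ_1$ is orthogonal to $Q$. We obtain $P_2$ by adding multiples of $P_1$, $Q'$ and $\Lambda Q$ to the corresponding $P$.
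\end{proof}

\subsection{Decomposition of the flow}
Suppose that on some time interval, a solution $u(t)$ stays within a small distance $\alpha$ of $Q$ in $H^1$, after rescaling and translation. By the implicit function theorem, there are unique $\cC^1$ functions $\la(t)>0$ and $x(t)$ such that
\begin{equation}\label{decomp}
\e(t,y)=\la^{\frac12}(t)\,u(t,\la(t)y+x(t))-Q(y),\qquad(\e,Q')=(\e,\Lambda Q)=0,
\end{equation}
and $\|\e\|_{H^1}\lesssim\alpha$. We define the rescaled time $s$ and three parameters by
\[
\frac{ds}{dt}=\frac1{\la^3},\qquad\gamma=\frac{\la_s}\la,\qquad\xi=\frac{x_s}\la-1,\qquad b=\frac{(\e,Q)}{(P_1,Q)} .
\]
With $N(\e)=(Q+\e)^5-Q^5-5Q^4\e$, equation \eqref{kdv} becomes
\begin{equation}\label{eqe}
\e_s=(L\e)_y+\gamma\Lambda(Q+\e)+\xi(Q+\e)_y-(N(\e))_y .
\end{equation}
Its scalar products with $\Lambda Q$, $Q'$ and $Q$ give
\begin{equation}\label{rough}
|\gamma|+|\xi|\lesssim\|\e\|_{H^1},\qquad\frac d{ds}(\e,Q)=(N(\e),Q').
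\end{equation}
Expanding the mass and the energy, we find
\begin{equation}\label{cons}
\begin{aligned}
M(u)-M(Q)&=2(\e,Q)+\|\e\|_{L^2}^2,\\
2\la^2E(u)+M(u)-M(Q)&=(L\e,\e)+O(\|\e\|_{H^1}^3).
\end{aligned}
\end{equation}
Lemma \ref{le:conj} (iv), applied to $\Pi\e$, gives $(L\e,\e)\geq c\|\e\|_{H^1}^2-C(\e,Q)^2$. Therefore
\begin{equation}\label{apriori}
\|\e\|_{H^1}^2\lesssim\la^2|E(u)|+|M(u)-M(Q)| .
\end{equation}

\subsection{The monotonicity formula}
For $0<\mu\leq\frac15$, define
\[
\psi(y)=\int_{-\infty}^y\Big(1+\frac{r^2}{10^4}\Big)^{-3}dr,\qquad\phi=\phi_\mu=\psi e^{\mu y},\qquad\rho=\rho_\mu=\frac{\phi^2}{\phi'},\qquad\Phi=\phi_{1/5}.
\]
The function $\psi$ is bounded, $\psi\approx\jy^{-5}$ for $y<0$, and $|y|\psi'\lesssim\psi$. Moreover $|\psi''|$ and $|\psi'''|$ are at most $\frac3{100}\psi'$, and so $\psi'\leq\frac3{100}\psi$. Since $\phi'=(\psi'+\mu\psi)e^{\mu y}$, we have, uniformly in $\mu$,
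\begin{gather}
\mu\phi\leq\phi'\leq\tfrac14\phi,\qquad|\phi''|,|\phi'''|\leq\tfrac12\phi',\qquad e^{-\frac{|y|}4}\lesssim\phi'\leq\rho\leq\mu^{-2}\phi',\label{w1}\\
\rho\lesssim\jy^{-4}\ \text{ for }y<0,\qquad\rho\lesssim\jy^6e^{\mu y}\ \text{ for }y>0.\label{w2}
\end{gather}
In particular $\phi$, $\phi'$ and $\rho$ are tame. For a fixed $P\in\cZ_2$, the norms $\|P\|_\rho$ and $\|\sqrt\rho P\|_{L^\infty}$ are bounded independently of $\mu$.

\begin{proposition}[Monotonicity formula]\label{pr:mono}
There exist $\delta_0,c_0,C_0>0$ with the following property. Let $I$ be an interval, $\mu\in\cC^1(I,(0,\frac15])$ and $\gamma=\mu_s/\mu$. Let $w$ satisfy $e^{ay}w\in\cC^1(I,H^m)$ for all $m$ and all $0<a<\frac12$, $(w,Q')=(w,\Lambda Q)=0$, and
\begin{equation}\label{eqw}
w_s=(Lw)_y+\gamma\Lambda w+\xi w_y-(Ww)_y+p\Lambda(Q+V)+q(Q+V)_y+f .
\end{equation}
Here $\xi,p,q$ are functions of $s$, and $V,W,f$ are functions of $(s,y)$. Assume that
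\begin{equation}\label{hyp}
|\gamma|+|\xi|+\|W\|_{H^1}\leq\delta_0\mu,\qquad\|\Lambda V\|_\rho+\|V_y\|_\rho\leq\delta_0,
\end{equation}
and set
\[
\beta=(w,Q),\qquad\cF=\int(A\Pi w)^2\phi,\qquad\cD=\int(w_y^2+w^2)\phi' .
\]
Then $\cF\approx\|\Pi w\|_{1,\phi}^2$ and
\begin{equation}\label{mono}
\frac{d\cF}{ds}+c_0(\mu\cF+\cD)\leq C_0\big(\beta^2+\|f\|_\rho^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $v=\Pi w$ and $z=Av$. Lemma \ref{le:conj} (iii), with the weights $\phi$ and $\phi'$, gives $\cF\approx\|v\|_{1,\phi}^2$ and, together with \eqref{w1},
\begin{equation}\label{equiv}
\mu\cF\leq\|z\|_{\phi'}^2,\qquad\cD\lesssim\|z\|_{\phi'}^2+\beta^2 .
\end{equation}

{\bf step 1} Perturbative terms. Let $g=f+\xi w_y-(Ww)_y+p\Lambda V+qV_y$. By \eqref{tame} and \eqref{w1}, we have $\|(Ww)_y\|_\rho\lesssim\|W\|_{H^1}\|w\|_{1,\rho}$ and $\mu\|w\|_{1,\rho}\leq\cD^{1/2}$. So \eqref{hyp} implies
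\[
\|g\|_\rho\lesssim\|f\|_\rho+\delta_0\big(\cD^{\frac12}+|p|+|q|\big).
\]
The scalar products of \eqref{eqw} with $\Lambda Q$ and $Q'$ give $|p|+|q|\lesssim\cD^{1/2}+\|g\|_\rho$. Hence $\|g\|_\rho\lesssim\|f\|_\rho+\delta_0\cD^{1/2}$ for small $\delta_0$. Since $(Lw)_y$, $\Lambda w$, $\Lambda Q$ and $Q'$ are orthogonal to $Q$, applying $\Pi$ to \eqref{eqw} gives
\[
v_s=(Lv)_y+\gamma\Lambda v+p\Lambda Q+qQ'+G,\qquad G=\Pi g+\frac\beta{M(Q)}\big((LQ)'+\gamma\Lambda Q\big),
\]
where
\begin{equation}\label{G}
(G,Q)=0,\qquad\|G\|_\rho\lesssim|\beta|+\|f\|_\rho+\delta_0\cD^{\frac12}.
\end{equation}

{\bf step 2} Energy identity. By Lemma \ref{le:conj} (i),
\[
z_s=Bz+\gamma\Lambda z+\gamma[A,\Lambda]v+AG .
\]
Note that $2\int z\Lambda z\,\phi=-\int z^2y\phi'$ and $\pa_s\phi-\gamma y\phi'=-\gamma y\psi'e^{\mu y}$. The regularity of $w$ allows us to integrate by parts, and we obtain
\begin{align*}
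\frac{d\cF}{ds}={}&-3\int z_y^2\phi'-\int z^2\big((1+Q^4)\phi'-\phi'''\big)\\
&-\gamma\int z^2y\psi'e^{\mu y}+2\gamma\int z\phi\,[A,\Lambda]v+2\int z\phi\,AG .
\end{align*}
The first line is at most $-\frac12\|z\|_{1,\phi'}^2$. By $|y|\psi'\lesssim\psi$ and Lemma \ref{le:conj} (iii), the two terms containing $\gamma$ are $O(|\gamma|\cF)=O(\delta_0\|z\|_{\phi'}^2)$. Finally, by $\phi=\sqrt{\rho\phi'}$ and Lemma \ref{le:conj} (ii),
\[
\Big|\int z\phi\,AG\Big|=\Big|-\int(z\phi)_yG+\int z\phi\,(3\tau G+4KG)\Big|\lesssim\|z\|_{1,\phi'}\|G\|_\rho .
\]
Thus $\cF_s+\frac14\|z\|_{\phi'}^2\lesssim\|G\|_\rho^2$. With \eqref{equiv} and \eqref{G}, this proves \eqref{mono} for small $\delta_0$.
\end{proof}

\subsection{Decay of minimal mass solutions}

\begin{lemma}[A priori bounds]\label{le:decay}
Let $u$ be a solution on $(T,T')$, $T\geq-\infty$, with $M(u)=M(Q)$ and $\|u_x(t)\|_{L^2}\to+\infty$ as $t\downarrow T$. Then $u$ or $-u$ admits the decomposition \eqref{decomp} near $T$, with $\la(t)\to0$ as $t\downarrow T$ and
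\begin{equation}\label{mini}
\|\e\|_{H^1}+|\gamma|+|\xi|\leq C_u\la,\qquad0<b\leq C_u\la^2 .
\end{equation}
Moreover, for every $\nu>0$, we have $\int u^2(t)e^{\nu x}dx<\infty$ for all $t\in(T,T')$, and
\begin{equation}\label{liminf}
\liminf_{t\downarrow T}\int(\e_y^2+\e^2)e^{\nu\la y}dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Rescale $u(t)$ so that its derivative has norm $\|Q'\|_{L^2}$. The energy of the rescaled function tends to $0$, so (Q1) applies. The sign is constant near $T$ by continuity. This gives the decomposition, with $\|\e\|_{H^1}\to0$ and $\la\to0$. By \eqref{cons}, $2(\e,Q)=-\|\e\|_{L^2}^2$, and $\e\neq0$ because $u$ is not a solitary wave. Now \eqref{mini} follows from \eqref{flux}, \eqref{rough} and \eqref{apriori}.

Since $x_t=(1+\xi)\la^{-2}$ and $|(\log\la)_t|\leq C_u\la^{-2}$, we have $x(t)\to-\infty$ as $t\downarrow T$. So $\eta(t)=e^{\nu x(t)/2}$ satisfies $\eta\to0$ and $\eta_t\approx\nu\la^{-2}\eta$. We use \eqref{kato} with $\chi=\theta_R(\nu(x-\frac12x(t)))$. Writing $y=(x-x(t))/\la$, we have
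\[
\chi_t=-\frac{1+\xi}{2\la^2}\chi_x,\quad|\chi_{xxx}|\leq\nu^2\chi_x,\quad\chi_x\leq\nu\eta e^{\nu\la y},\quad u^4\leq\frac8{\la^2}\big(Q^4(y)+\|\e\|_{L^\infty}^4\big).
\]
Hence, for $t$ close to $T$ independently of $R$,
\[
\frac d{dt}\int u^2\chi+\int\Big(3u_x^2+\frac{u^2}{4\la^2}\Big)\chi_x\lesssim\frac1{\la^2}\int u^2Q^4(y)\chi_x\lesssim\eta_t .
\]
For fixed $R$, $\int u^2\chi\lesssim\eta+R\|\e\|_{L^2}^2\to0$ as $t\downarrow T$. We integrate from $T$, then let $R\to\infty$ using Fatou's lemma. With $U=Q+\e$, the result is
\[
\eta(t)\int U^2(t)e^{\nu\la y}dy+\int_T^t\eta_t\Big(\int(U_y^2+U^2)e^{\nu\la y}dy\Big)dt'\lesssim\eta(t)=\int_T^t\eta_t\,dt' .
\]
The second term gives \eqref{liminf}. The first gives $\int u^2(t)e^{\nu x}<\infty$ near $T$, and Lemma \ref{le:kato} extends this to $(T,T')$.
\end{proof}

\section{Construction of a minimal solution}\label{s:exist}

In this section and the next, we refine the decomposition \eqref{decomp} by writing
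\[
\e=V+w,\qquad V=bP_1+b^2P_2,\qquad\ell=b/\la^2 .
\]
By Lemma \ref{le:prof} and the definition of $b$, we have $w\perp Q,Q',\Lambda Q$.

\begin{proposition}[Existence near the blow up time]\label{pr:exist}
There exist $t_0>0$ and a solution $S$ on $(0,t_0]$ with $M(S)=M(Q)$, whose decomposition satisfies
\begin{gather}
\|\e\|_{H^1}\lesssim t,\qquad\|\e\|_{1,\Phi}\lesssim t^2,\qquad\|w\|_{1,\Phi}\leq t^5,\label{S1}\\
\ell=1+O(t^2),\qquad\la=t+O(t^3),\qquad x(t)=-\frac1t+O(t).\label{S2}
\end{gather}
\end{proposition}

\begin{proof}
Let $t_0>0$ be small and $t_n=\frac1n<t_0$. The constants below depend neither on $n$ nor on $t_0$.

\medskip
{\bf step 1} Initial data and bootstrap. Fix a smooth function $\zeta$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,+\infty)$. Let $u_n$ be the solution whose decomposition at $t=t_n$ is
\[
\la=t_n,\qquad x(t_n)=-\frac1{t_n},\qquad b=t_n^2,\qquad w=-\zeta(t_n^2y)V+Y_n .
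\]
Here $Y_n$ is the combination of $Q,Q',\Lambda Q$ which makes $w$ orthogonal to these three functions. Its coefficients are exponentially small in $n$. If $\mu\geq t_n$, then $\mu y\leq-n$ on the support of $\zeta(t_n^2y)$. Hence
\begin{equation}\label{init}
\|w(t_n)\|_{1,\phi_\mu}\lesssim t_n^6\qquad\text{for all }\mu\in[t_n,\tfrac15].
\end{equation}
Since $|V|+|V_y|\lesssim t_n^2$ on $[-2t_n^{-2},0]$, we also have $\|\e(t_n)\|_{H^1}\lesssim t_n$. So \eqref{cons} gives $|M(u_n)-M(Q)|\lesssim t_n^2$ and $|E(u_n)|\lesssim1$. Lemma \ref{le:kato} (i), with $a_0=1/(2t_n)$, provides the continuity of the weighted norms and the regularity used below.

Consider the largest interval $J\subset[t_n,t_0]$ containing $t_n$ on which $u_n$ exists, admits the decomposition, and satisfies
\begin{equation}\label{boot}
\frac12\leq\frac\la t\leq2,\qquad\frac12\leq\ell\leq2,\qquad\|w\|_{1,\Phi}\leq t^5 .
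\end{equation}
On $J$, by \eqref{apriori} and \eqref{boot},
\begin{equation}\label{boot2}
\|\e\|_{H^1}\lesssim t,\qquad\|Q\e\|_{H^1}\lesssim\|\e\|_{1,\Phi}\lesssim t^2 .
\end{equation}
In particular, neither the solution nor its decomposition can cease to exist at the end of $J$. To prove $J=[t_n,t_0]$, it therefore suffices to improve \eqref{boot} strictly.

\medskip
{\bf step 2} Equations of $w$ and of the parameters. This step uses only \eqref{boot} and \eqref{boot2}. By \eqref{tame} and \eqref{w1}, $|w|\lesssim t^5e^{|y|/8}$. As $|V|\lesssim t^2\jy$, we get $(N(\e),Q')=(N(V),Q')+O(t^7)$, and $(N(V),Q')$ is a polynomial in $b$. By \eqref{rough} and \eqref{flux}, there is a universal constant $\kappa$ such that
\begin{equation}\label{eqb}
b_s=2b^2+\kappa b^3+O(t^7).
\end{equation}
Next, write $N(\e)=10Q^3V^2+\cR V+Ww$, where
\[
\cR=10Q^2\e^2+5Q\e^3+\e^4,\qquad W=10Q^3(\e+V)+\cR .
\]
Since $H^1$ is an algebra, \eqref{boot2} gives $\|\cR\|_{H^1}\lesssim t^4$ and $\|W\|_{H^1}\lesssim t^2$. By \eqref{eqe}, $w$ solves \eqref{eqw} with $p=\gamma-b-d_2b^2$, $q=\xi-d_1b-d_3b^2$ and
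\begin{align*}
f={}&(LV)_y+(b+d_2b^2)\Lambda(Q+V)+(d_1b+d_3b^2)(Q+V)_y\\
&-(10Q^3V^2)_y-b_s(P_1+2bP_2)-(\cR V)_y .
\end{align*}
Insert $b_s=2b^2+O(t^6)$. The terms of order $b$ and $b^2$ cancel by \eqref{P1} and \eqref{P2}. Thus $f+(\cR V)_y$ is a combination of finitely many fixed elements of $\cZ_2$, with coefficients $O(t^6)$. Moreover,
\[
\|(\cR V)_y\|_\rho\lesssim\|\cR\|_{H^1}\big\|\sqrt\rho\,(|V|+|V_y|)\big\|_{L^\infty}\lesssim t^6 .
\]
Hence, uniformly in $\mu\in(0,\frac15]$,
\begin{equation}\label{source}
\|f\|_\rho\lesssim t^6,\qquad\|W\|_{H^1}+\|\Lambda V\|_\rho+\|V_y\|_\rho\lesssim t^2 .
\end{equation}
The scalar products of \eqref{eqw} with $\Lambda Q$ and $Q'$, together with \eqref{rough}, now give $|p|+|q|\lesssim t^5$. In particular $\gamma\approx t^2$ and $|\xi|\lesssim t^2$. We have $(\log\ell)_s=b_s/b-2\gamma$, $\la_t=\gamma/\la^2$ and $x_t=(1+\xi)/\la^2$. Using \eqref{eqb}, we arrive at
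\begin{equation}\label{ode}
\begin{aligned}
(\log\ell)_t&=(\kappa-2d_2)\ell^2\la+O(t^2),\\
\la_t&=\ell+d_2\ell^2\la^2+O(t^3),\\
x_t&=\la^{-2}+d_1\ell+O(t^2).
\end{aligned}
\end{equation}

{\bf step 3} Closing the bootstrap. Integrating the three lines of \eqref{ode} in turn from $t_n$ gives \eqref{S2} on $J$. This improves the first two bounds in \eqref{boot}.

For the third, fix $t^*\in J$ and set $\mu(t)=\la(t)/(5\la(t^*))$ on $[t_n,t^*]$. Since $\la$ increases and $t_0$ is small, $t\leq\mu\leq\frac15$. By step 2, \eqref{hyp} holds for small $t_0$. Here $\beta=0$, so \eqref{mono} and \eqref{source} give
\[
\cF_s+c_0t\,\cF\leq Ct^{12}.
\]
Thus $\cF$ decreases wherever it exceeds $C(t^*)^{11}/c_0$. Together with \eqref{init} and $\mu(t^*)=\frac15$, this yields $\|w(t^*)\|_{1,\Phi}^2\approx\cF(t^*)\lesssim(t^*)^{11}$. The third bound is improved for small $t_0$, and $J=[t_n,t_0]$.

\medskip
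{\bf step 4} Passage to the limit. On each interval $[t',t_0]$ with $t'>0$, the sequence $u_n$ is bounded in $H^1$, $e^xu_n$ in $L^2$, $\pa_tu_n$ in $H^{-2}$, and the parameters $(\la,x,b)$ in $\cC^1$. By the theorems of Rellich and Ascoli and a diagonal extraction, we may assume that the parameters converge and that $e^{x/2}u_n\to e^{x/2}S$ in $\cC([t',t_0],L^2)$ for all $t'>0$. Then $u_n(t)\rightharpoonup S(t)$ in $H^1$ for each $t$, and $S$ solves \eqref{kdv} in distributions.

By Lemma \ref{le:kato} (ii), $S$ coincides with the $H^1$ solution issued from $S(t')$ as long as the latter exists. This solution reaches $t_0$, by the blow up criterion. The orthogonality conditions and the bounds \eqref{S2}, \eqref{boot}, \eqref{boot2} pass to the weak limit. By uniqueness of the decomposition, they hold for the decomposition of $S$. Finally, the conserved quantity $M(S)=M(Q+\e(t))$ tends to $M(Q)$ as $t\downarrow0$.
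\end{proof}

\section{Sharp description of $S$}

We extend $S$ to its lifespan $(0,T^+)$ and complete the proof of Theorem \ref{th:1} (i). We reduce $t_0$ when necessary.

\medskip
{\bf step 1} Asymptotics at the blow up time. The solution $S$ satisfies \eqref{boot} and \eqref{boot2}, hence \eqref{eqb} and \eqref{ode}. We insert \eqref{S2} in \eqref{ode} and integrate the three lines in turn from $t=0$:
\[
\ell=1+\Big(\frac\kappa2-d_2\Big)t^2+O(t^3),\quad\la=t+\frac\kappa6t^3+O(t^4),\quad x(t)=-\frac1t-\bar ct+O(t^2),
\]
with $\bar c=\frac\kappa3-d_1$. Therefore
\[
\Big|\frac\la t-1\Big|+\frac1t\Big|x(t)+\frac1t+\bar ct\Big|+\|\e\|_{H^1}\lesssim t,
\]
which implies \eqref{asymp}.

\medskip
{\bf step 2} Smoothness and decay. Lemmas \ref{le:decay} and \ref{le:kato} give $e^{ax}S\in\cC^\infty((0,T^+),H^m)$ for all $a>0$ and all $m$.

\medskip
{\bf step 3} Global existence. For $0<\nu\leq1$, let $\mathcal I(t,\nu)=\int S(t,x)e^{\nu x}dx$. By step 2, this integral converges, and so do those of the derivatives of $S$. By \eqref{kdv},
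\[
\pa_t\mathcal I=\nu^3\mathcal I+\nu\int S^5e^{\nu x}dx .
\]
By \eqref{S1} and \eqref{S2}, $|\mathcal I(t,\nu)|\leq C_\nu e^{-\nu/t}\to0$ as $t\downarrow0$. Since $e^{\nu\la y}\lesssim1+\Phi$, the same bounds give, uniformly in $\nu\in(0,1]$ and $t\in(0,t_0]$,
\[
\int S^5e^{\nu x}dx=\la^{-\frac32}e^{\nu x(t)}\Big(\int Q^5+O(t)\Big)\approx t^{-\frac32}e^{-\frac\nu t}.
\]
Consequently, for $0<\nu\leq t_0$,
\begin{equation}\label{laplace}
\mathcal I(t_0,\nu)\approx\nu\int_0^{t_0}t^{-\frac32}e^{-\frac\nu t}dt=\sqrt\nu\int_{\nu/t_0}^\infty r^{-\frac12}e^{-r}dr\approx\sqrt\nu .
\end{equation}
Suppose that $T^+<\infty$. Lemma \ref{le:decay} then applies to $S(-t,-x)$ on $(-T^+,0)$. Together with step 2, it gives $\int S^2(t_0)e^{|x|}dx<\infty$. So $\mathcal I(t_0,\cdot)$ extends to a smooth function near $\nu=0$, which contradicts \eqref{laplace}. Hence $T^+=+\infty$, and Theorem \ref{th:1} (i) is proved. \qed

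\section{Uniqueness}

Let $u$ be a solution of mass $M(Q)$ which blows up. After a reflection and a change of sign if necessary, $u$ blows up backwards at a time $T$ and is decomposed as in Lemma \ref{le:decay}. Quantities attached to $S$ now carry the index $S$. By Proposition \ref{pr:exist} and \eqref{eqb}, $b_S$ is positive on $(0,t_0]$, tends to $0$ as $t\downarrow0$, and
\begin{equation}\label{bS}
(b_S)_s\geq b_S^2,\qquad\|\e_S\|_{H^1}^2+\|\e_S\|_{1,\Phi}\lesssim b_S .
\end{equation}

{\bf step 1} Matching the slow modes. Let $\delta>0$ be a small universal constant. By \eqref{mini}, we may fix $\nu>0$ so large, and then $t_2>T$ so close to $T$, that $\mu=\nu\la$ satisfies
\begin{equation}\label{small}
\|\e\|_{H^1}+|\gamma|+|\xi|+b\leq\delta\mu,\qquad\mu\leq\tfrac1{10}\qquad\text{on }(T,t_2],
\end{equation}
and that $0<b(t_2)\leq b_S(t_0)$. By continuity, there is $t_1\in(0,t_0]$ with $b_S(t_1)=b(t_2)$.

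We parametrize each of the two solutions by its own rescaled time $s$, with $s=0$ at $t_1$ for $S$ and at $t_2$ for $u$. For $S$, the variable $s$ covers $(-\infty,0]$ because $\la_S\sim t$. The same is true for $u$, because $\mu\to0$ while $|(1/\mu)_s|=|\gamma|/\mu\leq\delta$. By \eqref{small} and \eqref{bS}, for $s\leq0$,
\[
\frac1{\mu(s)}\leq\frac1{\mu(0)}+\delta|s|\leq\delta\Big(\frac1{b_S(0)}+|s|\Big)\leq\frac\delta{b_S(s)} .
\]
We conclude that
\begin{equation}\label{compare}
b_S\leq\delta\mu\ \text{ on }(-\infty,0],\qquad\int_{-\infty}^0\mu\,ds=+\infty .
\end{equation}

{\bf step 2} Equation of the difference. Let $w(s)=\e(s)-\e_S(s)$. It is orthogonal to $Q'$ and $\Lambda Q$. By Lemmas \ref{le:decay} and \ref{le:kato}, it has the regularity required in Proposition \ref{pr:mono}. Subtracting the two equations \eqref{eqe} gives \eqref{eqw} with
\begin{gather*}
V=\e_S,\qquad p=\gamma-\gamma_S,\qquad q=\xi-\xi_S,\qquad f=0,\\
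W=\sum_{j=2}^5\binom5jQ^{5-j}\sum_{i=0}^{j-1}\e^i\e_S^{j-1-i}.
\end{gather*}
Each monomial of $W$ contains one of the factors $\e$, $Q\e_S$ or $\e_S^4$. So \eqref{bS}, \eqref{small} and \eqref{compare} give $\|W\|_{H^1}\lesssim\delta\mu$. Since $\mu\leq\frac1{10}$, \eqref{w2} gives $\jy^2\rho\lesssim1+\Phi$, whence
\[
\|\Lambda V\|_\rho+\|V_y\|_\rho\lesssim\|\e_S\|_{H^1}+\|\e_S\|_{1,\Phi}\lesssim\sqrt\delta .
\]
Thus \eqref{hyp} holds for small $\delta$, and on $(-\infty,0]$,
\begin{equation}\label{monodiff}
\cF_s+c_0(\mu\cF+\cD)\leq C_0\beta^2 .
\end{equation}
By \eqref{rough}, $\beta=(w,Q)$ satisfies $\beta_s=(Ww,Q')$. By \eqref{w1}, it follows that $|\beta|\lesssim\cD^{1/2}$ and $|\beta_s|\lesssim\delta\mu\cD^{1/2}$. Recalling that $|(1/\mu)_s|\leq\delta$, we obtain
\begin{equation}\label{slow}
\Big|\frac d{ds}\Big(\frac{\beta^2}\mu\Big)\Big|\lesssim\delta\cD .
\end{equation}

{\bf step 3} The invariant cone. Let
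\[
\cG=\cF-\frac{C_0}{c_0}\,\frac{\beta^2}\mu .
\]
By \eqref{monodiff} and \eqref{slow}, $\cG_s+c_0\mu\cG\leq(C\delta-c_0)\cD\leq0$ for small $\delta$. The choice of $t_1$ means that $\beta(0)=0$. Hence, for all $s\leq0$,
\[
\cF(0)=\cG(0)\leq e^{-c_0\int_s^0\mu}\,\cG(s)\leq e^{-c_0\int_s^0\mu}\,\cF(s).
\]
On the other hand,
\[
\cF(s)\lesssim\int(\e_y^2+\e^2)e^{\nu\la y}dy+\|\e_S\|_{H^1}^2+\|\e_S\|_{1,\Phi}^2,
\]
and by \eqref{liminf} this is bounded along a sequence $s\to-\infty$. In view of \eqref{compare}, $\cF(0)=0$. Together with $\beta(0)=0$, this gives $w(0)=0$.

Thus $u(t_2)$ is obtained from $S(t_1)$ by a rescaling and a translation. By uniqueness for the Cauchy problem, $u$ is the image of $S$ by a symmetry. This completes the proof of Theorem \ref{th:1}. The argument did not use that $T$ is finite, so it also rules out $T=-\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BL} R. D. Benguria and M. Loss, Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004), 53--61.

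\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{CM} V. Combet and Y. Martel, Sharp asymptotics for the minimal mass blow up solution of the critical gKdV equation, Bull. Sci. Math. 141 (2017), 20--103.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{Ma06} Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, SIAM J. Math. Anal. 38 (2006), 759--781.

\bibitem{MMjmpa} Y. Martel and F. Merle, A Liouville theorem for the critical generalized Korteweg--de Vries equation, J. Math. Pures Appl. 79 (2000), 339--425.

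\bibitem{MMduke} Y. Martel and F. Merle, Nonexistence of blow-up solution with minimal $L^2$-mass for the critical gKdV equation, Duke Math. J. 115 (2002), 385--408.

\bibitem{MMR1} Y. Martel, F. Merle and P. Rapha\"el, Blow up for the critical generalized Korteweg--de Vries equation. I: Dynamics near the soliton, Acta Math. 212 (2014), 59--140.

\bibitem{MMR2} Y. Martel, F. Merle and P. Rapha\"el, Blow up for the critical gKdV equation. II: Minimal mass dynamics, J. Eur. Math. Soc. 17 (2015), 1855--1925.

\bibitem{Me90} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990), 223--240.

\bibitem{Me93} F. Merle, Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power, Duke Math. J. 69 (1993), 427--454.

\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. 164 (1994), 305--349.

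\bibitem{RR} P. Rapha\"el and I. Rodnianski, Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang--Mills problems, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012), 1--122.

\bibitem{RS} P. Rapha\"el and J. Szeftel, Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS, J. Amer. Math. Soc. 24 (2011), 471--546.

\bibitem{Rob} J. C. Robinson, Inertial manifolds and the cone condition, Dynam. Systems Appl. 2 (1993), 311--330.

\bibitem{W83} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{W85} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{W86} M. I. Weinstein, On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations, Comm. Partial Differential Equations 11 (1986), 545--565.

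\bibitem{ZLL} L. Zhang, B. Liu and X. Li, Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation, preprint, arXiv:2612.38846.

\bibitem{Kinks} \emph{Kinks of generalized Korteweg--de Vries equations: asymptotic stability under a positivity condition}, preprint, arXiv:2612.23493.

\bibitem{Scat} \emph{Scattering and soliton resolution for the $L^2$-critical gKdV equation below and near the ground-state mass}, preprint, arXiv:2612.48745.

\end{thebibliography}

\end{document}
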